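\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\In}{\mathsf{In}}

\title{Bernoulli Factories for Flow-Based Polytopes: A Proof by Pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Niazadeh, Paes Leme and Schneider that their Bernoulli factory for flow-based polytopes has exact marginals. We expand the error along the fundamental cycles of a spanning tree, and the terms cancel in pairs. The proof needs neither the Matrix-Tree Theorem nor the root independence lemma on which the original argument rests. We also correct a normalization slip in the printed algorithm.
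\end{abstract}

\section{Introduction}

A Bernoulli factory uses flips of coins with unknown biases to draw an exact sample from a distribution that depends on those biases \citep{keane1994}. In the combinatorial version of the problem, the vector $p$ of biases lies in a known polytope, and the output must be a random vertex with mean $p$.

\citet{nps2023} showed that this is possible precisely for intersections of the cube with an affine subspace, and they gave an explicit factory for bipartite matchings. \citet{nps2022} extended the explicit factory to flows and circulations. Their theorem is the subject of this note, and we know of no proof of it other than theirs. The general factories of \citet{pls2022} and \citet{pln2026} are different algorithms: the first also works on the boundary of the cube, and the second uses polynomially many flips.

\paragraph{Sampling a subset}
The idea of our proof is already visible in a version of the procedure of \citet{sampford1967}. Suppose that $p_1,\dots,p_m\in(0,1)$ sum to an integer $k$. Flip every coin to obtain $f\in\{0,1\}^m$, and flip a uniformly chosen coin $i$ once more. Output $f$ if it has $k$ ones and coin $i$ showed first $0$ and then $1$. Otherwise start again.

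Why is the mean of the output $p$? The coordinates of the error $p-f$ sum to zero, so in terms of the unit vectors $\mathbf 1_j$ we have
\[
p-f=\sum_{j\ne i}(p_j-f_j)(\mathbf 1_j-\mathbf 1_i).
\]
Average over the accepted pairs $(f,i)$. Up to a common constant, the term indexed by $(f,i,j)$ is
\[
(-1)^{f_j}\,p_i(1-p_i)\,p_j(1-p_j)\prod_{l\ne i,j}p_l^{f_l}(1-p_l)^{1-f_l}\cdot(\mathbf 1_j-\mathbf 1_i).
\]
It cancels the term indexed by $(f',j,i)$, where $f'$ is $f$ with coordinates $i$ and $j$ exchanged.

\paragraph{Our Results}
We show that the same cancellation works for all flows. Let $(N,E)$ be a directed graph without loops; parallel edges are allowed. Given demands $d\in\mathbb Z^N$, its \emph{flow-based polytope} is
\[
\cP=\{x\in[0,1]^E:\ \partial x=d\},
\qquad\text{where}\qquad
(\partial x)_v=\sum_{e\in\Out(v)}x_e-\sum_{e\in\In(v)}x_e .
\]
Fix any node $r$ as the root. We use the following terms.

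\begin{itemize}
\item A \emph{flow} is a point of $V=\cP\cap\{0,1\}^E$.
\item For $f\in\{0,1\}^E$, the \emph{residual graph} $G_f$ is obtained from $(N,E)$ by reversing the edges with $f_e=1$. An edge keeps its name when it is reversed.
\item $\cT$ is the family of sets $T\subseteq E$ that are spanning trees when directions are ignored. A \emph{rooted pair} $(f,T)$ consists of a flow $f$ and a tree $T\in\cT$ whose edges all point towards $r$ in $G_f$.
\end{itemize}

\begin{algorithm}[H]
\caption{{\sc The Flow Factory}}
\label{alg:flow}
\begin{algorithmic}[1]
\State Flip every coin once, obtaining $f\in\{0,1\}^E$.
\State Restart unless $f$ is a flow.
\State Draw $T$ uniformly from $\cT$. Restart unless $(f,T)$ is a rooted pair.
\State Flip the coin of each $e\in T$ again. Restart unless each shows $1-f_e$.
\State Return $f$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[\citealp{nps2022}]\label{thm:main}
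Suppose that $(N,E)$ is connected as an undirected graph and that the biases satisfy $p\in\cP\cap(0,1)^E$. Then Algorithm~\ref{alg:flow} halts almost surely, and its output is a vertex $f$ of $\cP$ with $\Pr[f_e=1]=p_e$ for all $e\in E$.
\end{theorem}

Line 3 contains a correction. In the arXiv text of \citet{nps2022}, the tree is drawn only from those that form a rooted pair with $f$. With that wording the algorithm does not have the distribution that their proof analyzes, and its marginals can be wrong (Section~\ref{sec:line3}). Algorithm~\ref{alg:flow} has exactly the distribution that they analyze.

\paragraph{Why is this proof simpler?}
The original proof first shows that the probability of each flow does not depend on $r$. This takes a transformation into the space of circulations, the Matrix-Tree Theorem, and a lemma on the cofactors of matrices with zero line sums. It then treats one edge at a time, moving the root to each end of the edge and constructing a bijection between the two resulting sums.

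We expand the whole error vector $p-f$ along the fundamental cycles of $T$. The root never moves, so root independence and the tools behind it are not needed. What remains is one pairing of terms, which is verified by counting out-degrees.

The ingredients have precedents. Rooted pairs are the strongly feasible trees of \citet{cunningham1976}, and our pairing is a pivot of his network simplex method. When the cycle involved is directed, the pivot reverses it, which is also the operation behind the bijection of \citet{nps2022}. The plan of expanding the error along the edge directions at a vertex, and cancelling the two ends of each edge, is borrowed from the theory of Wachspress barycentric coordinates on simple polytopes \citep{warren1996,warren2007}. We use no result from these papers.

\section{Preliminaries}

We need three textbook facts about flows, and we include their proofs. A \emph{circulation} is a vector $z\in\mathbb R^E$ with $\partial z=0$. Traversing a cycle of the underlying undirected graph defines a \emph{unit circulation}. It is $+1$ on edges traversed along their direction in $(N,E)$, $-1$ on edges traversed against it, and $0$ elsewhere. Two edges with the same ends count as a cycle.

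\subsection{Flows and Orientations}

The first fact is that the flows are the vertices of $\cP$. A flow is a vertex of the cube, hence of $\cP$. At any other point of $\cP$ the fractional edges contain a cycle, because $d$ is integral and so no node meets exactly one of them. The point can be moved both ways along this cycle, so it is not a vertex.

The second fact describes flows as orientations. Every orientation of the edges is $G_f$ for exactly one $f\in\{0,1\}^E$.

\begin{lemma}\label{lem:degree}
If $f$ is a flow and every node has the same out-degree in $G_{f'}$ as in $G_f$, then $f'$ is a flow.
\end{lemma}

\begin{proof}
For any $g\in\{0,1\}^E$, the out-degree of $v$ in $G_g$ is $|\Out(v)|-(\partial g)_v$. Hence $\partial f'=\partial f=d$.
\end{proof}

\subsection{Fundamental Cycles}

A \emph{triple} $(f,T,e)$ is a rooted pair together with an edge $e\notin T$. The set $T+e$ contains a unique cycle. Traverse it in the direction in which $e$ points in $G_f$, and let $\gamma(f,T,e)$ be the resulting unit circulation.

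\begin{lemma}\label{lem:cycles}
If $(f,T)$ is a rooted pair and $x\in\cP$, then
$x-f=\sum_{e\notin T}|x_e-f_e|\,\gamma(f,T,e)$.
\end{lemma}

\begin{proof}
The two sides agree on each $e\notin T$, because $\gamma(f,T,e)_e=(-1)^{f_e}$ and the other cycles avoid $e$. Their difference is therefore a circulation supported on a tree. Such a circulation is zero, as one sees by removing leaves one at a time.
\end{proof}

\section{Bernoulli Factory Analysis}

For a flow $f$ and a set $U\subseteq E$, define the polynomials
\[
w(f,U)=\prod_{e\in U}x_e(1-x_e)\prod_{e\notin U}x_e^{f_e}(1-x_e)^{1-f_e},
\qquad
P_f(x)=\sum_{T:\ (f,T)\text{ rooted}}w(f,T).
\]
Note that $w(f,U)$ does not depend on the values of $f$ on $U$. The polynomial $P_f$ is the one called $P_{f,r}$ by \citet{nps2022}, and the next statement contains their Theorem~3.

\begin{theorem}\label{thm:conditions}
If $(N,E)$ is connected as an undirected graph, then
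\begin{align}
\sum_{f\in V}P_f(x)\,(x-f)&=0 &&\text{for all }x\in\cP, \label{eq:mean}\\
P_f(x)&>0 &&\text{for all }f\in V\text{ and }x\in\cP\cap(0,1)^E. \label{eq:positive}
\end{align}
\end{theorem}

Theorem~\ref{thm:main} follows at once. With $x=p$, a round of Algorithm~\ref{alg:flow} draws and accepts the rooted pair $(f,T)$ with probability $w(f,T)/|\cT|$, so it returns $f$ with probability $P_f(p)/|\cT|$. The nonempty polytope $\cP$ has a vertex, so by \eqref{eq:positive} a round succeeds with positive probability. Since the rounds are independent, the algorithm halts almost surely and returns $f$ with probability proportional to $P_f(p)$. By \eqref{eq:mean}, the mean of the output is $p$.

\subsection{\texorpdfstring{Condition \eqref{eq:mean}}{The mean condition}}

For $e\notin T$ we have $w(f,T)\,|x_e-f_e|=w(f,T+e)$, whether $f_e$ is $0$ or $1$. Lemma~\ref{lem:cycles} therefore gives
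\[
\sum_{f\in V}P_f(x)\,(x-f)=\sum_{\text{triples }(f,T,e)}w(f,T+e)\,\gamma(f,T,e).
\]
We cancel the terms on the right in pairs.

Given a triple $(f,T,e)$, let $U=T+e$ and let $u$ be the tail of $e$ in $G_f$. The cycle in $U$ has exactly two edges at $u$. One is $e$; call the other $e'$. Then $T'=U-e'$ is a spanning tree. Define $G_{f'}$ from $G_f$ by the following \emph{pivot} (Figure~\ref{fig:pivot}):
\begin{center}
\emph{direct $T'$ towards $r$, direct $e'$ out of $u$, and leave the edges outside $U$ alone.}
\end{center}
Both before and after the pivot, the tree supplies one outgoing edge at each node other than $r$, and the remaining edge of $U$ supplies one at $u$. No out-degree changes, so $f'$ is a flow by Lemma~\ref{lem:degree}, and $(f',T',e')$ is a triple. It has the same $U$ and the same $u$. A second pivot therefore directs $T$ towards $r$ and $e$ out of $u$, which restores $(f,T,e)$. As $e'\ne e$, the pivot splits the triples into pairs.

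Within a pair, $w(f',U)=w(f,U)$, because $f'$ and $f$ agree outside $U$. The two circulations traverse the same cycle, one leaving $u$ by $e$ and the other by $e'$, so $\gamma(f',T',e')=-\gamma(f,T,e)$. The two terms cancel, which proves \eqref{eq:mean}. \qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth,
  dot/.style={circle,fill,inner sep=1.5pt},
  tr/.style={->,line width=0.9pt},
  ex/.style={->,line width=0.9pt,dashed}]

\begin{scope}
\node[dot,label=right:$r$] (r) at (1,-1) {};
\node[dot] (a) at (1,0) {};
\node[dot,label=above:$u$] (b) at (0,1.4) {};
\node[dot] (c) at (2,1.4) {};
\draw[tr] (a) -- (r);
\draw[tr] (c) -- (a);
\draw[tr] (b) -- node[left] {$e'$} (a);
\draw[ex] (b) -- node[above] {$e$} (c);
\end{scope}
\node at (2.75,0.3) {$\longleftrightarrow$};
\begin{scope}[shift={(3.5,0)}]
\node[dot,label=right:$r$] (r) at (1,-1) {};
\node[dot] (a) at (1,0) {};
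\node[dot,label=above:$u$] (b) at (0,1.4) {};
\node[dot] (c) at (2,1.4) {};
\draw[tr] (a) -- (r);
\draw[tr] (c) -- (a);
\draw[ex] (b) -- node[left] {$e'$} (a);
\draw[tr] (b) -- node[above] {$e$} (c);
\end{scope}

\begin{scope}[shift={(8.5,0)}]
\node[dot,label=right:$r$] (r) at (1,-1) {};
\node[dot,label=right:$u$] (a) at (1,0) {};
\node[dot] (b) at (0,1.4) {};
\node[dot] (c) at (2,1.4) {};
\draw[tr] (a) -- (r);
\draw[ex] (a) -- node[left] {$e$} (b);
\draw[tr] (b) -- (c);
\draw[tr] (c) -- node[right] {$e'$} (a);
\end{scope}
\node at (11.25,0.3) {$\longleftrightarrow$};
\begin{scope}[shift={(12,0)}]
\node[dot,label=right:$r$] (r) at (1,-1) {};
\node[dot,label=right:$u$] (a) at (1,0) {};
\node[dot] (b) at (0,1.4) {};
\node[dot] (c) at (2,1.4) {};
\draw[tr] (a) -- (r);
\draw[tr] (b) -- node[left] {$e$} (a);
\draw[tr] (c) -- (b);
\draw[ex] (a) -- node[right] {$e'$} (c);
\end{scope}
\end{tikzpicture}
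\caption{Two examples of the pivot. The edges of $U$ are drawn with their residual directions, and the tree is solid. On the left only the tree changes. On the right the flow changes as well.}
\label{fig:pivot}
\end{figure}

\subsection{\texorpdfstring{Condition \eqref{eq:positive}}{The positivity condition}}

Let $S$ be the set of nodes from which $r$ can be reached in $G_f$. No edge of $G_f$ enters $S$, so
\[
0=\sum_{v\in S}\bigl(\partial(x-f)\bigr)_v=\sum_{e\text{ leaves }S\text{ in }G_f}|x_e-f_e|.
\]
Every $|x_e-f_e|$ is positive, so no edge leaves $S$ either. By connectivity, $S=N$. For each node $v\ne r$, take the first edge of a shortest path from $v$ to $r$ in $G_f$. These edges form a spanning tree $T$ that points towards $r$, and $P_f(x)\ge w(f,T)>0$. This completes the proofs of Theorems~\ref{thm:conditions} and~\ref{thm:main}. \qed

\subsection{\texorpdfstring{The Choice of the Tree in Algorithm \ref{alg:flow}}{The choice of the tree}}\label{sec:line3}

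This section explains the correction to line 3 and is not part of the proof. Let $K_f$ be the number of trees that form a rooted pair with $f$. If $T$ is drawn uniformly from these trees alone, then $f$ is returned with probability proportional to $P_f(p)/K_f$. The analysis of \citet{nps2022} takes this probability to be proportional to $P_f(p)$, but $K_f$ can vary with $f$.

\paragraph{An example.}
Take $N=\{1,2,3\}$, $r=1$ and $d=0$. Let the edges be $a=(2,3)$, $b=(3,2)$, $c=(2,1)$ and $h=(1,3)$, with $p_b=2/3$ and $p_a=p_c=p_h=1/3$. There are three flows.
\[
\begin{array}{c|c|c|c}
\text{support of }f & \text{trees pointing towards }1\text{ in }G_f & K_f & P_f(p)\\ \hline
\emptyset & \{b,c\} & 1 & 16/729\\
\{a,b\} & \{a,c\} & 1 & 16/729\\
\{b,c,h\} & \{a,h\},\ \{b,h\} & 2 & 8/729+8/729
\end{array}
\]
Algorithm~\ref{alg:flow} returns each of them with probability $1/3$, which gives the right marginals. Dividing by $K_f$ changes the probabilities to $2/5$, $2/5$ and $1/5$. The edge $h$ then appears with probability $1/5\ne p_h$.

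\paragraph{An equivalent repair.}
One can keep the original way of drawing $T$ by first restarting with the known probability $1-K_f/|\cT|$. The two steps together have the same effect as line 3, so Theorem~\ref{thm:main} covers this version too.

\end{document}
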